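\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{center}
{\large\bf A SHORT PROOF OF THE DECAY OF ZERO MASS\\[4pt]
SOLUTIONS OF VISCOUS CONSERVATION LAWS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\small {\bf Abstract.}
Let $u$ solve $u_t-\Delta u+a\cdot\nabla(u|u|^{q-1})=0$ in
$\R^n\times(0,\infty)$, and suppose that the heat flow of its initial
datum decays in $L^1(\R^n)$ like $t^{-\beta/2}$, where $0<\beta<1$.
Karch and Schonbek proved that $u$ inherits this rate if $q>1+1/n$ and,
for small data, if $q\ge 1+1/(n+\beta)$. We deduce both assertions from
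an inequality of the form $g\le A+Bg^\theta$ for the single quantity
$g(t)=\sup_{s\le t}s^{\beta/2}\|u(s)\|_1$. For $q>1+1/n$ one can take
$\theta<1$, so no iteration of decay rates is needed. Besides the basic
theory of the Cauchy problem, the proof uses only the Nash inequality.
We also remove the smallness assumption for $q=1+1/n$.}

{\renewcommand{\thefootnote}{}
\footnotetext{{\it Mathematics Subject Classification}: 35B40, 35K55.}
\footnotetext{{\it Key words and phrases}: convection-diffusion equation,
zero mass, decay in $L^1$.}}

\section{Introduction}

This note concerns the rate of decay in $L^1(\R^n)$ of solutions to the
Cauchy problem
\begin{gather}
u_t-\Delta u+a\cdot\nabla(u|u|^{q-1})=0,\qquad x\in\R^n,\ t>0,\label{eq}\\
u(x,0)=u_0(x),\label{ini}
\end{gather}
with $n\ge1$, $q>1$, $a\in\R^n$, and an integrable initial datum of zero
mass.

The study of decay for such equations goes back to Schonbek \cite{S}.
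Escobedo and Zuazua \cite{EZ} showed that all integrable solutions obey
the $L^p$-decay estimates of the heat equation, and Carlen and Loss
\cite{CL} found optimal forms of these estimates by means of the
logarithmic Sobolev inequality. The large time profile is a Gaussian for
$q>1+1/n$ and a nonlinear diffusion wave for $q=1+1/n$ (see \cite{EZ}),
while convection dominates for $q<1+1/n$ (see the survey \cite{Z}). In
each case the profile has the mass of $u_0$, and it vanishes when that
mass is zero.

Karch and Schonbek \cite{KS} measured the cancellation in a zero mass
datum by the condition
\begin{equation}\label{K}
K\equiv\sup_{t>0}t^{\beta/2}\|e^{t\Delta}u_0\|_1<\infty
\end{equation}
with $0<\beta<1$, and they found the critical exponent
\[
q^*=1+\frac1{n+\beta}.
\]
Their main decay theorem \cite[Theorem 2.1]{KS} transfers the rate in
\eqref{K} to the solution of \eqref{eq}--\eqref{ini}. Its proof starts
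from the estimates of \cite{CL} and treats three ranges of $q$.
\begin{itemize}
\item For $q\ge1+(1+\beta)/n$, the Duhamel integral is estimated directly,
in three subcases.
\item For $1+1/n<q<1+(1+\beta)/n$, the decay rates in $L^1$ and $L^q$ are
improved in turn. The number of rounds is unbounded as $q$ approaches
$1+1/n$.
\item For $q^*\le q\le1+1/n$ and small data, a continuity argument is
applied to the sum of two weighted norms, each with its own Duhamel
estimate.
\end{itemize}

Later work has dealt with data having a finite first moment, which
corresponds to $\beta=1$. Benachour, Karch and Lauren\c{c}ot \cite{BKL}
described several asymptotic regimes for $n=1$ and the flux $|u|^q$.
Recently, Huang and Kusaba \cite{HK} obtained the rate $t^{-1/2}$ and the
asymptotic profile for $q>1+1/(n+1)$, assuming small data when
$q\le1+1/n$. For $0<\beta<1$, we know of no proof of the decay theorem
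other than the original one.

Our aim is to prove that theorem in full with one weighted norm and one
Duhamel estimate. The nonlinear term is controlled by the $q$-th power of
the $L^1$-norm at an earlier time. We apply the decay estimate that is
being proved only to a power $\theta$ of this norm, and bound the
remaining power by the initial datum. If $q>1+1/n$, some $\theta<1$
already gives enough decay. The resulting inequality is sublinear, and so
it closes for data of any size.

The results are stated in Section 2. Section 3 contains the whole proof of
the decay theorem. Section 4 adds the case of large data for $q=1+1/n$ and
two corollaries, and Section 5 comments on the scope of the method.

\medskip

{\bf Notation.} We write $\|\cdot\|_p$ for the norm of $L^p(\R^n)$ and
$u(t)$ for $u(\cdot,t)$. The operator $e^{t\Delta}$ is the convolution
with $G(x,t)=(4\pi t)^{-n/2}e^{-|x|^2/(4t)}$. Constants $C,c>0$ never
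depend on time. When arguments are displayed, as in $C(n,r)$, the constant
depends on nothing else.

\section{Main results and comments}

We take as known the basic theory of problem \eqref{eq}--\eqref{ini}; see
\cite{EZ} or \cite[Chapter 4]{Z}. Each $u_0\in L^1(\R^n)$ gives rise to a
unique solution $u\in C([0,\infty);L^1)$ that belongs to
$C((0,\infty);W^{2,p})\cap C^1((0,\infty);L^p)$ for all $1<p<\infty$.
Its Lebesgue norms do not increase:
\begin{equation}\label{mon}
\|u(t)\|_p\le\|u(s)\|_p\qquad\text{for } 0\le s\le t,\quad 1\le p\le\infty.
\end{equation}
If $u_0\in L^1\cap L^q$, the solution satisfies
\begin{equation}\label{duh}
u(t)=e^{t\Delta}u_0-\int_0^ta\cdot\nabla e^{(t-s)\Delta}(u|u|^{q-1})(s)\,ds.
\end{equation}
Since $\|a\cdot\nabla G(t)\|_1=|a|(\pi t)^{-1/2}$, it follows that
\begin{equation}\label{duh1}
\|u(t)-e^{t\Delta}u_0\|_1\le|a|\int_0^t(t-s)^{-1/2}\|u(s)\|_q^q\,ds.
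\end{equation}
We shall also use the Nash inequality \cite{N},
\begin{equation}\label{nash}
\|w\|_2^{2+4/n}\le C(n)\|\nabla w\|_2^2\,\|w\|_1^{4/n}
\qquad\text{for } w\in L^1\cap W^{1,2}.
\end{equation}

\begin{theorem}[Karch and Schonbek]\label{main}
Let $0<\beta<1$, and let $u_0\in L^1(\R^n)\cap L^q(\R^n)$ satisfy
\eqref{K}. Suppose that either
\begin{itemize}
\item[\rm(i)] $q>1+1/n$, or
\item[\rm(ii)] $q\ge q^*$, $u_0\in L^\infty(\R^n)$, and
$|a|\,\|u_0\|_\infty^{q-q^*}K^{q^*-1}<\varepsilon$, where $\varepsilon>0$
is a suitable constant depending only on $n$ and $\beta$.
\end{itemize}
Then the solution of \eqref{eq}--\eqref{ini} satisfies
\begin{equation}\label{dec}
\|u(t)\|_1\le C(1+t)^{-\beta/2}\qquad\text{for all }t>0.
\end{equation}
\end{theorem}

\begin{remark}
In \cite{KS}, the second case is stated for $q^*\le q\le1+1/n$ and
sufficiently small $K$, and the threshold given by the proof depends on
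$\|u_0\|_\infty$. Condition (ii) makes this dependence explicit. It is
invariant under the scaling $\lambda^{1/(q-1)}u(\lambda x,\lambda^2t)$ of
equation \eqref{eq}.
\end{remark}

For the Burgers equation and data with a finite moment of order $\beta$,
estimate \eqref{dec} was obtained in \cite[Section 3]{KS} without
smallness, by the Hopf--Cole transformation. The corresponding statement
is true in every dimension.

\begin{theorem}\label{end}
Let $0<\beta<1$ and $q=1+1/n$. Then \eqref{dec} holds for every
$u_0\in L^1(\R^n)\cap L^q(\R^n)$ satisfying \eqref{K}.
\end{theorem}

As in \cite[Corollary 2.1]{KS}, the decay in $L^1$ governs the other norms
and makes the convection negligible for $q>q^*$.

\begin{corollary}\label{cor1}
In the setting of Theorem \ref{main} or Theorem \ref{end}, let
$1\le p\le\infty$. Then $\|u(t)\|_p\le Ct^{-(n/2)(1-1/p)-\beta/2}$ for
$t\ge1$. If $q>q^*$, then also
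\[
\lim_{t\to\infty}t^{(n/2)(1-1/p)+\beta/2}\|u(t)-e^{t\Delta}u_0\|_p=0.
\]
\end{corollary}

The limiting case $\beta=1$ follows too.

\begin{corollary}\label{cor2}
Let $q\ge1+1/n$, and let $u_0\in L^1(\R^n)\cap L^q(\R^n)$ satisfy
\eqref{K} with $\beta=1$. Then $\|u(t)\|_1\le C(1+t)^{-1/2}$ for all $t>0$.
\end{corollary}

For bounded zero mass data with a finite first moment, this estimate is
contained in \cite[Theorem 2.1]{HK}, where the data are required to be
small if $q=1+1/n$.

\section{Decay of solutions for $q\ge1+1/(n+\beta)$}

We need one smoothing estimate. It is classical (cf.\ \cite{EZ,CL}), and
it holds whatever the mass of the solution. For completeness, we include
its proof by the method of Nash \cite{N}.

\begin{lemma}\label{lem}
For $u_0\in L^1(\R^n)$, $1\le r<\infty$ and $t>0$,
\begin{equation}\label{sm}
\|u(t)\|_r^r\le C(n,r)\,t^{-n(r-1)/2}\,\|u(t/2)\|_1^r.
\end{equation}
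\end{lemma}

\begin{proof}[\bf Proof]
Since $\|u\|_r^r\le\|u\|_1^{2-r}\|u\|_2^{2(r-1)}$ for $1\le r\le2$, we may
assume $r\ge2$. We may also assume $u(t)\ne0$. Put $m=\|u(t/2)\|_1$ and, on
the time interval $[t/2,t]$, put $w=|u|^{r/2}$ and $y=\|w\|_2^2>0$.
Multiply \eqref{eq} by $r|u|^{r-2}u$ and integrate. The convection term
becomes a multiple of $\int a\cdot\nabla|u|^{q+r-1}dx=0$, so
\[
y'=-\frac{4(r-1)}{r}\|\nabla w\|_2^2.
\]
The H\"older inequality and \eqref{mon} give
$\|w\|_1^{2(r-1)}\le m^ry^{r-2}$. With $\gamma=2/(n(r-1))$, inequality
\eqref{nash} therefore yields $y'\le-c(n,r)\,m^{-r\gamma}y^{1+\gamma}$.
Thus $(y^{-\gamma})'\ge\gamma\,c(n,r)\,m^{-r\gamma}$, and integration over
$[t/2,t]$ gives \eqref{sm}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
We may assume $u_0\ne0$, so that $K>0$. The function
\begin{equation}\label{g}
g(t)=\sup_{0\le s\le t}s^{\beta/2}\|u(s)\|_1
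\end{equation}
is finite and continuous, and $g(0)=0$. As $\|u(t)\|_1\le\|u_0\|_1$, it
suffices to show that $g$ is bounded.

Because $\beta<1$, we have
$\int_0^t(t-s)^{-1/2}s^{-(1+\beta)/2}ds=C(\beta)t^{-\beta/2}$. Hence
\eqref{duh1} implies
\begin{equation}\label{A}
g(t)\le K+C(\beta)|a|\sup_{0<s\le t}s^{(1+\beta)/2}\|u(s)\|_q^q.
\end{equation}
Now apply \eqref{sm} at a time $s\in(0,t]$. The norm $\|u(s/2)\|_1$ is at
most $\|u_0\|_1$, and it is also at most $(s/2)^{-\beta/2}g(t)$. Given
$0<\theta\le r$, use the first bound to the power $r-\theta$ and the second
to the power $\theta$:
\begin{equation}\label{B}
s^{(n(r-1)+\beta\theta)/2}\|u(s)\|_r^r
\le C(n,r)\,\|u_0\|_1^{r-\theta}\,g(t)^\theta.
\end{equation}
It remains to choose $r$ and $\theta$.

\smallskip

(i) Take $r=q$. Since $n(q-1)>1$, there is $\theta\in(0,1)$ with
$n(q-1)+\beta\theta\ge1+\beta$. In \eqref{A}, use \eqref{B} for $s\ge1$
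and $\|u(s)\|_q\le\|u_0\|_q$ for $s\le1$. This gives
\[
g(t)\le C+Cg(t)^\theta .
\]
As $\theta<1$ and $g(t)$ is finite, $g$ is bounded.

\smallskip

(ii) Take $r=\theta=q^*$, so that $n(r-1)+\beta\theta=1+\beta$. Since
$\|u(s)\|_q^q\le\|u_0\|_\infty^{q-q^*}\|u(s)\|_{q^*}^{q^*}$, inequalities
\eqref{A} and \eqref{B} give
\[
g(t)\le K+Dg(t)^{q^*},\qquad D=C_1(n,\beta)\,|a|\,\|u_0\|_\infty^{q-q^*}.
\]
With $\varepsilon=2^{-q^*}/C_1$, the hypothesis says that $D(2K)^{q^*}<K$.
Then $g$ never takes the value $2K$. Being continuous with $g(0)=0$, it
stays below $2K$.
\end{proof}

\begin{remark}
Both thresholds of the theorem can be read from \eqref{B}. For $r=q$, the
powers of $s$ in \eqref{A} and \eqref{B} agree when
$\theta=(1+\beta-n(q-1))/\beta$. This number is at most $q$ exactly when
$q\ge q^*$, and it is less than $1$ exactly when $q>1+1/n$.
\end{remark}

\begin{remark}
Time-weighted norms in the Duhamel formula are a standard tool; see Kato
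\cite{Ka}. The restart of the smoothing estimate at half time and the
continuity argument in (ii) both appear in \cite{KS}, and closing an a
priori bound by a sublinear inequality is a familiar device. What we add
is the free exponent $\theta$ in \eqref{B}. This one inequality replaces
the subcases, the iteration, and the Duhamel estimate of a second norm in
\cite{KS}.
\end{remark}

\section{The exponent $q=1+1/n$ and linear asymptotics}

Here we use one more standard fact \cite{EZ,Z}: any two solutions with
integrable data satisfy
\begin{equation}\label{con}
\|u(t)-\tilde u(t)\|_1\le\|u_0-\tilde u_0\|_1\qquad\text{for all }t>0.
\end{equation}
The first half of the next proof shows that $\|u(t)\|_1\to0$. This is known
from \cite{EZ}, but a direct argument takes only a few lines. The idea of
treating the limit of an $L^1$-norm as a Lipschitz function of the datum
comes from the stability theory of viscous shocks; see Serre \cite{Se}.

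\begin{proof}[\bf Proof of Theorem \ref{end}]
For $0\le\lambda\le1$, let $m_\lambda(t)$ be the $L^1$-norm at time $t$ of
the solution with datum $\lambda u_0$. Since $n(q-1)=1$, estimates
\eqref{duh1} and \eqref{sm} and the substitution $s=\sigma t$ give
\begin{equation}\label{E}
m_\lambda(t)\le Kt^{-\beta/2}
+C_0\int_0^1(1-\sigma)^{-1/2}\sigma^{-1/2}\,m_\lambda(\sigma t/2)^q\,d\sigma,
\end{equation}
where $C_0=C_0(n,a)>0$. The function $m_\lambda$ is nonincreasing. By
dominated convergence, its limit $\ell(\lambda)$ satisfies
$\ell(\lambda)\le\pi C_0\,\ell(\lambda)^{1+1/n}$. Hence $\ell$ takes no
value in the interval $(0,(\pi C_0)^{-n})$. But $\ell(0)=0$, and $\ell$ is
continuous by \eqref{con}. Therefore $\ell(1)=0$.

Now take $\lambda=1$ in \eqref{E}, and bound one factor $m_1(\sigma t/2)$
by $(\sigma t/2)^{-\beta/2}g(t)$, with $g$ as in \eqref{g}. We obtain
$t^{\beta/2}m_1(t)\le K+\eta(t)g(t)$, where
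\[
\eta(t)=2^{\beta/2}C_0\int_0^1(1-\sigma)^{-1/2}\sigma^{-(1+\beta)/2}\,
m_1(\sigma t/2)^{1/n}\,d\sigma .
\]
By dominated convergence, $\eta(t)\to0$ as $t\to\infty$. Choose $T$ such
that $\eta\le1/2$ on $[T,\infty)$. Then $g(t)\le g(T)+K+g(t)/2$ for all
$t$, so $g$ is bounded.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor1}]
For $p<\infty$, the bound on $\|u(t)\|_p$ holds for all $t>0$ by
\eqref{sm} and \eqref{dec}. Together with \eqref{mon}, it gives
\begin{equation}\label{kap}
\|u(s)\|_q^q\le C(1+s)^{-\kappa},\qquad\kappa=\frac{n(q-1)+\beta q}{2}.
\end{equation}
Put $\rho=\min\{\kappa,(3+\beta)/4\}$. Then $(1+\beta)/2\le\rho<1$, and the
first inequality is strict if $q>q^*$.

By \eqref{duh1} and \eqref{kap}, the difference $v(t)=u(t)-e^{t\Delta}u_0$
satisfies $\|v(t)\|_1\le Ct^{1/2-\rho}$ for $t>0$. In \eqref{duh}, the
integral over $[0,t/2]$ contributes $e^{(t/2)\Delta}v(t/2)$ to $v(t)$. On
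$[t/2,t]$ we use
$\|\nabla e^{\tau\Delta}h\|_\infty\le C\tau^{-3/4}\|h\|_{2n}$ and the bound
$\|u(s)\|_{2nq}^q\le Cs^{1/4-n/2-\kappa}$ already proved. For $t\ge1$ this
gives
\begin{align*}
\|v(t)\|_\infty&\le Ct^{-n/2}\|v(t/2)\|_1
+C\int_{t/2}^t(t-s)^{-3/4}s^{1/4-n/2-\kappa}\,ds\\
&\le Ct^{-n/2+1/2-\rho}.
\end{align*}
By interpolation, $\|v(t)\|_p\le Ct^{-(n/2)(1-1/p)+1/2-\rho}$ for
$1\le p\le\infty$ and $t\ge1$. This proves the second assertion. It also
proves the first one for $p=\infty$, because
$\|e^{t\Delta}u_0\|_\infty\le Ct^{-n/2}\|e^{(t/2)\Delta}u_0\|_1
\le Ct^{-(n+\beta)/2}$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor2}]
Since $\|e^{t\Delta}u_0\|_1\le\|u_0\|_1$, condition \eqref{K} holds for
every $\beta\in(0,1)$. Choose $\beta\in(1/q,1)$. By Theorem \ref{main} or
Theorem \ref{end}, we have \eqref{kap} with $\kappa\ge(1+\beta q)/2>1$.
Splitting the integral in \eqref{duh1} at $t/2$, we bound it by
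$Ct^{-1/2}+Ct^{1/2}(1+t)^{-\kappa}\le Ct^{-1/2}$. Together with
\eqref{mon}, this gives the result.
\end{proof}

\section{Conclusions}

Once the basic properties of solutions are granted, the flux
$f(u)=a\,u|u|^{q-1}$ enters our proofs in two places. The bound
$|f(u)|\le|a||u|^q$ is used in the Duhamel formula, and the identity
$\int|u|^{r-2}u\,\nabla\cdot f(u)\,dx=0$ is used in Lemma~\ref{lem}. The
identity holds for every $C^1$ flux, since the integrand is a divergence.
The proofs therefore apply to the general fluxes with $|f(u)|\le C|u|^q$
that are mentioned in \cite{KS}.

In this generality, the range $q\ge1+1/n$ for large data cannot be
enlarged when $n=1$. Indeed, for $f(u)=|u|^q$ and $1<q<2$, certain zero
mass data with a finite first moment give solutions that approach a nonzero
$N$-wave in $L^1(\R)$ \cite[Theorem 3]{BKL}, so their $L^1$-norm does not
tend to zero. We do not settle whether smallness is needed for the odd flux
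in \eqref{eq} when $q^*\le q<1+1/n$. The construction and stability of
self-similar solutions for $q=q^*$ in \cite[Sections 4 and 5]{KS} are
separate from the decay theorem, and we have not revisited them.

\end{document}
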